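\documentclass[reqno,11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[right=2.54cm,left=2.54cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\fock}{\mathcal{F}}
\newcommand{\ini}{\mathsf{h}}
\newcommand{\mul}{\mathsf{k}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\renewcommand{\ge}{\geqslant}
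\renewcommand{\le}{\leqslant}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE Stopping $E_0$ semigroups and their cocycles}\\[2ex]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}\noindent
The $E_0$ semigroups on a separable Hilbert space which can be stopped
at every quantum stop time are determined: they are the spatial
semigroups whose random set is almost surely well ordered. This class
contains every semigroup of type~I, some of type~II and none of
type~III, and type~I is characterised by continuous dependence on the
stop time. For these semigroups, and for CCR flows of arbitrary index,
every contraction cocycle can be stopped, and the cocycle relation
holds with stop times in place of both parameters. A necessary and
sufficient condition is given for a general cocycle to be stoppable at
all bounded stop times, and the weakest norm bound which ensures this
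is found.
\end{abstract}

{\footnotesize\textit{Key words:} quantum stop time; strong Markov
property; $E_0$ semigroup; CCR flow; operator cocycle; product system;
random closed set.}

{\footnotesize\textit{MSC 2020:} 46L53 (primary); 46L55, 60G40
(secondary).}

\section{Introduction}

Stopping times entered quantum probability with Hudson's strong Markov
property for canonical Wiener processes \cite{Hud79}. Parthasarathy
and Sinha \cite{PaS87} factorised Boson Fock space at a finite stop
time, and Applebaum \cite{App88} stopped unitary processes. Belton and
Sinha \cite{BeS14} then stopped the CCR flow $\sigma$ and its strongly
continuous, adapted, isometric cocycles~$V$. Of the identities
\begin{equation}\label{eqn:intro}
\sigma_{S \star T} = \sigma_S \circ \sigma_T
\qquad \text{and} \qquad
V_{S \star T} = V_S \, \sigma_S( V_T ),
\end{equation}
where $\star$ is convolution of finite stop times, they proved the
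first in general and the second for deterministic~$T$. In \cite{BeS16}
they obtained the second for all finite $S$ and $T$, provided that the
multiplicity space is separable. These appear to be the strongest
results known.

The Riemann sums which define $\sigma_S$ and $V_S$ make sense for any
$E_0$~semigroup and any cocycle. The purpose of this paper is to
decide when they converge. Call $\sigma$ \emph{strong Markov} if it
can be stopped at every stop time. For such a semigroup, every
contraction cocycle can be stopped and \eqref{eqn:intro} holds
(Theorems~\ref{thm:stop} and~\ref{thm:relation}). Applied to the CCR
flow, this removes the hypotheses of isometry, adaptedness, finiteness
and separability from the results above (Corollary~\ref{cor:ccr}).

The main result, Theorem~\ref{thm:main}, identifies the strong Markov
semigroups on a separable Hilbert space. Following Tsirelson
\cite{Tsi00} and Liebscher \cite{Lie09}, a unit of an $E_0$~semigroup
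determines a random closed set $Z$ of times, and it is shown that
\[
\sigma \text{ is strong Markov} \quad \Longleftrightarrow \quad
\sigma \text{ has a unit and } Z \text{ is almost surely well ordered}.
\]
Thus every semigroup of type~III fails to be strong Markov, whereas
both behaviours occur in type~II. The semigroups of type~I are
precisely those for which $\sigma_S$ also depends continuously on~$S$
(Theorem~\ref{thm:typeI}).

The final section treats cocycles which are not contractive. Those
which can be stopped at all bounded stop times are characterised in
Theorem~\ref{thm:cocycles}. For the CCR flow, a bound
$\| V_t \| \le 1 + O( t )$ as $t \to 0$ is sufficient, and no weaker
bound on the norm is (Theorem~\ref{thm:sharp}).

Beyond standard material, two results on product systems are used:
a decomposable vector gives rise to a unit, and the type~I part
corresponds to finite random sets. They are stated in
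Remarks~\ref{rem:unit} and~\ref{rem:liebscher}.

\section{Quantum stop times}

\begin{notation}
Let $H$ be a non-zero complex Hilbert space and let $\sigma$ be an
\emph{$E_0$~semigroup} on $B( H )$: a semigroup
$( \sigma_t )_{t \ge 0}$ of normal unital $*$-endomorphisms, with
$\sigma_0$ the identity map and $t \mapsto \sigma_t( X )$ strongly
continuous for each $X$. The algebras
\[
\A_t := \sigma_t\bigl( B( H ) \bigr)'
\]
increase with $t$ and satisfy $\sigma_s( \A_t ) \subseteq \A_{s + t}$.
Continuity of $\sigma$ gives $\A_t = \bigcap_{s > t} \A_s$.

The \emph{product system} of $\sigma$ consists of the Hilbert spaces
\[
\E_t := \{ x \in B( H ) : \sigma_t( X ) x = x X
\text{ for all } X \in B( H ) \},
\qquad \langle x, y \rangle I := x^* y.
\]
Multiplication identifies $\E_s \otimes \E_t$ with $\E_{s + t}$, and
$x \otimes \xi \mapsto x \xi$ identifies $\E_t \otimes H$ with $H$ in
such a way that $\sigma_t( X ) = I \otimes X$ and
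$\A_t = B( \E_t ) \otimes I$. A \emph{unit} is a strongly continuous
semigroup $u$ of isometries with $u_0 = I$ and $u_t \in \E_t$ for all
$t$. The semigroup $\sigma$ is \emph{spatial} if it has a unit, and of
\emph{type~III} otherwise. It is of \emph{type~I} if products of units
span a dense subspace of each $\E_t$, and of \emph{type~II} if it is
spatial but not of type~I. See \cite{Arv03} for this theory.

Throughout, $p$ and $p'$ denote finite-rank orthogonal projections on
$H$, and $p^\perp := I - p$.
\end{notation}

\begin{definition}
A \emph{stop time} is a spectral measure $S$ on $[ 0, \infty ]$, acting
on $H$, such that $S[ 0, t ] \in \A_t$ for all $t \in \R_+$. It is
\emph{finite} if $S\{ \infty \} = 0$, \emph{bounded} by $N$ if
$S[ 0, N ] = I$, and \emph{simple} if it is concentrated on a finite
subset of $\R_+$. Bounded stop times are identified with the
corresponding self-adjoint operators.

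A \emph{partition} is a finite set
$\pi = \{ t_1 < \cdots < t_n \} \subseteq ( 0, \infty )$. Its intervals
are $\Delta_1 := [ 0, t_1 ]$ and $\Delta_j := ( t_{j - 1}, t_j ]$ for
$2 \le j \le n$, and its \emph{mesh} is the greatest of their lengths.
Partitions are directed by inclusion. Given
$F = ( F_t )_{t \ge 0} \subseteq B( H )$, let
\[
F_{S, \pi} := \sum_{j = 1}^n F_{t_j} S( \Delta_j ).
\]
The family $F$ \emph{can be stopped at $S$} if this net converges
strongly to a bounded operator, $F_S$. If $S$ is simple and $F$ is
strongly continuous at $0$ then $F_S = \sum_t F_t \, S\{ t \}$.
\end{definition}

\begin{definition}
Taking $F_t = \sigma_t( X )$ gives $*$-homomorphisms
$X \mapsto \sigma_{S, \pi}( X )$. The stop time $S$ is \emph{regular}
if the strong limit $\sigma_S( X )$ exists for all $X \in B( H )$ and
the map $\sigma_S$ is normal. The semigroup $\sigma$ is
\emph{strong Markov} if all its stop times are regular.
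\end{definition}

\begin{remark}\label{rem:normal}
When it exists, $\sigma_S$ is a $*$-homomorphism with
$\sigma_S( I ) = S( \R_+ )$, and its range commutes with $S$. If $S$ is
finite and regular then $H \cong H_{S)} \otimes H$ for some Hilbert
space $H_{S)}$, with $\sigma_S( X ) = I \otimes X$; this is the form
taken by the strong Markov property in \cite{PaS87, BeS14}.

Normality is automatic if $H$ is separable. Indeed, the singular part
of $\sigma_S$ is then a representation on a separable space of the
Calkin algebra, which is simple and contains uncountably many mutually
orthogonal non-zero projections; so this part is zero.
\end{remark}

\section{Stopping a cocycle}

\begin{definition}
A \emph{cocycle} is a family $V = ( V_t )_{t \ge 0} \subseteq B( H )$
such that $V_t \to V_0 = I$ strongly as $t \to 0$ and
\[
V_{s + t} = V_s \, \sigma_s( V_t ) \qquad \text{for all } s, t \ge 0.
\]
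No adaptedness is assumed. A cocycle is strongly right continuous and,
by the uniform boundedness principle, locally bounded. For a stop time
$S$, let
\[
\| V \|_S := \limsup_\pi \| V_{S, \pi} \|.
\]
\end{definition}

\begin{lemma}\label{lem:contraction}
If $V$ is a cocycle of contractions then
$\| V_{S, \pi} \xi \| \le \| S[ 0, t_n ] \xi \|$ for every stop time
$S$, partition $\pi$ and vector $\xi$, so $\| V \|_S \le 1$. The first
inequality is an equality if $V$ is isometric.
\end{lemma}
\begin{proof}
Let
$W_j := \sum_{k \ge j} \sigma_{t_j}( V_{t_k - t_j} ) S( \Delta_k )$.
Then $V_{S, \pi} = V_{t_1} W_1$, $W_n = S( \Delta_n )$ and
\[
W_j = S( \Delta_j ) + \sigma_{t_j}( V_{t_{j + 1} - t_j} ) W_{j + 1}
\qquad ( j < n ).
\]
As $S( \Delta_j )$ commutes with the range of $\sigma_{t_j}$, it
annihilates the second term from the left. Hence
$\| W_j \xi \|^2 \le \| S( \Delta_j ) \xi \|^2 + \| W_{j + 1} \xi \|^2$,
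with equality in the isometric case.
\end{proof}

\begin{definition}
Let $0 < \delta \le 1$. A \emph{$\delta$-marking} of the stop time $S$
is a finite family $( Q_i, r_i )$, where $r_i > 0$ and the $Q_i$ are
mutually orthogonal projections which commute with $S$ and satisfy
\[
Q_i \le S[ r_i - \delta, r_i ] \qquad \text{and} \qquad
Q_i \, S[ 0, t ] \in \A_t \quad \text{for all } t \ge 0.
\]
Its \emph{support} is $Q := \sum_i Q_i$. For example, a partition of
mesh at most $\delta$ gives the $\delta$-marking
$( S( \Delta_j ), t_j )$.
\end{definition}

\begin{notation}\label{not:F}
Given a cocycle $V$ and $X \in B( H )$, let
$F_t := V_t \, \sigma_t( X )$, so that
$F_{s + t} = V_s \, \sigma_s( F_t )$ and
$F_{S, \pi} = V_{S, \pi} \, \sigma_{S, \pi}( X )$. Put
\[
m( \delta, p ) := \sup_{0 \le h \le \delta} \| ( F_h - X ) p \|
\qquad \text{and} \qquad
M := \sup_{0 \le h \le 1} \| F_h - X \|.
\]
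Since $p$ has finite rank, $m( \delta, p ) \to 0$ as $\delta \to 0$.
\end{notation}

\begin{lemma}\label{lem:key}
Let $( Q_i, r_i )$ be a $\delta$-marking of $S$ and let the partition
$\pi$ contain every $r_i$. For all $p$ and $\xi$,
\[
\Bigl\| \Bigl( \sum_i F_{r_i} Q_i - F_{S, \pi} Q \Bigr) \xi \Bigr\| \le
\| V_{S, \pi} \| \bigl( m( \delta, p ) \| \xi \| +
M \| \sigma_{S, \pi}( p^\perp ) \xi \| \bigr).
\]
\end{lemma}
\begin{proof}
The projections $Q_{i j} := Q_i S( \Delta_j ) \in \A_{t_j}$ are mutually
orthogonal and $\sum_j Q_{i j} = Q_i$. Consider only those which are
non-zero; for these, $0 \le r_i - t_j \le \delta$. With
$Y_{i j} := F_{r_i - t_j} - X$,
\[
( F_{r_i} - F_{t_j} ) Q_{i j} =
V_{t_j} \sigma_{t_j}( Y_{i j} ) Q_{i j} =
V_{S, \pi} Q_{i j} \sigma_{t_j}( Y_{i j} ).
\]
The operator to be estimated is therefore $V_{S, \pi} D$, where
$D := \sum_{i, j} Q_{i j} \sigma_{t_j}( Y_{i j} )$. Now
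\[
D = \sum_{i, j} Q_{i j} \sigma_{t_j}( Y_{i j} p ) +
D \, \sigma_{S, \pi}( p^\perp ).
\]
The sum on the right and $D$ are both block diagonal with respect to
the $Q_{i j}$, so their norms are at most $m( \delta, p )$ and $M$,
respectively.
\end{proof}

\begin{theorem}\label{thm:stop}
A stop time $S$ is regular if and only if
\begin{equation}\label{eqn:tight}
\inf_p \, \limsup_\pi \| \sigma_{S, \pi}( p^\perp ) \xi \| = 0
\end{equation}
for all $\xi$ in a total subset of $H$. In this case, every cocycle $V$
with $\| V \|_S < \infty$, and so every contraction cocycle, can be
stopped at $S$. Furthermore, $F_S = V_S \, \sigma_S( X )$ and
\begin{equation}\label{eqn:mark}
\Bigl\| \Bigl( \sum_i F_{r_i} Q_i - F_S Q \Bigr) \xi \Bigr\| \le
\| V \|_S \bigl( m( \delta, p ) \| \xi \| +
M \| \sigma_S( p^\perp ) \xi \| \bigr)
\end{equation}
for every $\delta$-marking of $S$ and all $p$ and $\xi$.
\end{theorem}
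\begin{proof}
Regularity clearly implies \eqref{eqn:tight}. Conversely, the vectors
which satisfy \eqref{eqn:tight} form a closed subspace, because
$\sigma_{S, \pi}( p^\perp )$ is a projection which decreases as $p$
increases. Suppose this subspace is $H$ and $\| V \|_S < \infty$.

Let $\rho$ be a partition with mesh at most $\delta$ and largest point
$N$, and apply Lemma~\ref{lem:key} to its marking. As
$F_{S, \pi} ( I - S[ 0, N ] ) = F_{S, \pi} S( N, \infty )$, it follows
that
\begin{multline*}
\limsup_\pi \| ( F_{S, \rho} - F_{S, \pi} ) \xi \| \\
\le \| V \|_S \bigl( m( \delta, p ) \| \xi \| +
M \limsup_\pi \| \sigma_{S, \pi}( p^\perp ) \xi \| +
\| X \| \, \| S( N, \infty ) \xi \| \bigr).
\end{multline*}
The right-hand side is made arbitrarily small by choosing first $p$,
then $\delta$ and $N$. Thus $( F_{S, \pi} \xi )_\pi$ is Cauchy, and
$F_S$ exists with norm at most $\| V \|_S \| X \|$.

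Taking $X = I$ gives $V_S$ and taking $V \equiv I$ gives $\sigma_S$.
The remaining formulae follow on passing to the limit in $\pi$.
Finally, $\sigma_S( p^\perp ) \xi \to 0$ as $p \uparrow I$, so the
functional $X \mapsto \langle \xi, \sigma_S( X ) \xi \rangle$ is the
norm limit of the normal functionals
$X \mapsto \langle \xi, \sigma_S( p X p ) \xi \rangle$. Hence
$\sigma_S$ is normal.
\end{proof}

\begin{remark}\label{rem:bounded}
If all bounded stop times are regular then $\sigma$ is strong Markov.
Indeed, $S$ agrees with the bounded stop time $S \wedge N$ on the range
of $S[ 0, N ]$, so \eqref{eqn:tight} holds there, and it holds
trivially on the range of $S\{ \infty \}$.
\end{remark}

\section{Convolution and the stopped cocycle relation}

\begin{definition}
Let $S$ and $T$ be stop times, with $S$ regular. The projection-valued
measures $S$ and $\sigma_S \circ T$ commute, so there is a unique
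projection-valued measure $S \otimes T$ on $\R_+^2$ with
\[
( S \otimes T )( A \times B ) = S( A ) \, \sigma_S\bigl( T( B ) \bigr).
\]
The \emph{convolution} $S \star T$ is the spectral measure on
$[ 0, \infty ]$ whose restriction to $\R_+$ is the image of
$S \otimes T$ under addition. For finite stop times on Fock space this
is the convolution of \cite{PaS87, BeS14}, by \cite[Lemma~3.2]{BeS16}.
\end{definition}

\begin{lemma}\label{lem:conv}
If $C \subseteq \{ ( s, t ) \in \R_+^2 : s + t \le r \}$ is a Borel set
then $( S \otimes T )( C ) \in \A_r$. In particular, $S \star T$ is a
stop time.
\end{lemma}
\begin{proof}
If $A \subseteq [ 0, a ]$ and $B \subseteq [ 0, b ]$ are Borel sets and
$a \in \pi$ then
\[
S( A ) \, \sigma_{S, \pi}\bigl( T( B ) \bigr) =
\sum_{t_j \le a} S( A \cap \Delta_j ) \,
\sigma_{t_j}\bigl( T( B ) \bigr) \in \A_{a + b}.
\]
Hence $S \otimes T$ maps all Borel subsets of
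$[ 0, a ] \times [ 0, b ]$ into $\A_{a + b}$. Given $\eps > 0$, finitely
many such rectangles with $a + b \le r + \eps$ cover $C$. Thus
$( S \otimes T )( C ) \in \bigcap_{\eps > 0} \A_{r + \eps} = \A_r$.
\end{proof}

\begin{theorem}\label{thm:relation}
Suppose $S$, $T$ and $R := S \star T$ are regular and let $V$ be a
cocycle with $\| V \|_S$, $\| V \|_T$ and $\| V \|_R$ finite. With $F$
as in Notation~\ref{not:F},
\[
F_{S \star T} = V_S \, \sigma_S( F_T ).
\]
In particular, if $\sigma$ is strong Markov then \eqref{eqn:intro}
holds for all stop times and all contraction cocycles.
\end{theorem}
\begin{proof}
Let $\pi = \{ s_j \}$ and $\rho = \{ t_k \}$ be partitions of mesh at
most $\delta \le 1 / 2$, with intervals $\Delta_j$ and $\Delta'_k$. By
Lemma~\ref{lem:conv}, the projections
$Q_{j k} := ( S \otimes T )( \Delta_j \times \Delta'_k )$ and the times
$s_j + t_k$ form a $2 \delta$-marking of $R$. Moreover,
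\[
\sum_{j, k} F_{s_j + t_k} Q_{j k} =
V_{S, \pi} \sum_k \sigma_{S, \pi}( F_{t_k} ) \,
\sigma_S\bigl( T( \Delta'_k ) \bigr).
\]
The partitions of mesh at most $\delta$ are cofinal. Along them, the
right-hand side tends strongly to $V_S \, \sigma_S( F_{T, \rho} )$ as
$\pi$ increases. This tends to $V_S \, \sigma_S( F_T )$ as $\rho$
increases, since a normal $*$-homomorphism is strongly continuous on
bounded sets. The support of the marking tends to $R( \R_+ )$, and
$F_R R( \R_+ ) = F_R$, so \eqref{eqn:mark} gives
\[
\| ( V_S \, \sigma_S( F_T ) - F_R ) \xi \| \le \| V \|_R
\bigl( m( 2 \delta, p ) \| \xi \| +
M \| \sigma_R( p^\perp ) \xi \| \bigr).
\]
Let $\delta \to 0$ and then $p \uparrow I$. The identities
\eqref{eqn:intro} are the cases $V \equiv I$ and $X = I$.
\end{proof}

\section{The CCR flow}

\begin{notation}
Let $\ini$ and $\mul$ be arbitrary Hilbert spaces, let $\fock$ be Boson
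Fock space over $L^2( \R_+; \mul )$, with exponential vectors
$\varepsilon( f )$, and write
$\fock = \fock_{t)} \otimes \fock_{[t}$. The \emph{CCR flow} on
$B( \ini \otimes \fock )$ is the ampliation of the map
$X \mapsto I_{t)} \otimes X$ obtained when $\fock_{[t}$ is identified
with $\fock$ by the shift. Here
$\A_t = I_\ini \otimes B( \fock_{t)} ) \otimes I_{[t}$, so the stop
times are the usual ones on $\fock$, ampliated.
\end{notation}

\begin{proposition}\label{prp:typeI}
If $\sigma$ is a CCR flow, or is of type~I, then $\sigma$ is strong
Markov and
\[
\lim_{p \uparrow I} \, \sup_{S \le N}
\| \sigma_S( p^\perp ) \xi \| = 0
\qquad \text{for all } \xi \in H \text{ and } N > 0.
\]
\end{proposition}
\begin{proof}
The vectors which are simple tensors in $\E_s \otimes H$ for every
$s \in ( 0, N ]$ form a total set: take $v \otimes \varepsilon( f )$ in
the first case, and $x \zeta$ with $x \in \E_N$ a product of units in
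the second. If $\xi$ is such a vector, of norm one, $S \le N$ and
$N \in \pi$ then, factorising as in \cite[Theorem~5.2]{BeS14},
\[
\| \sigma_{S, \pi}( p^\perp ) \xi \|^2 =
\sum_{t_j \le N} \| S( \Delta_j ) \xi \|^2 \,
\| \sigma_{t_j}( p^\perp ) \xi \|^2 \le
\sup_{s \le N} \| \sigma_s( p^\perp ) \xi \|^2.
\]
This tends to zero as $p \uparrow I$, by Dini's theorem.
Theorem~\ref{thm:stop}, Remark~\ref{rem:bounded} and approximation of
$\xi$ complete the proof.
\end{proof}

\begin{corollary}\label{cor:ccr}
For any $\ini$ and $\mul$, every contraction cocycle $V$ of the CCR
flow can be stopped at every stop time, finite or not, and
$V_{S \star T} = V_S \, \sigma_S( V_T )$ for all stop times $S$ and
$T$.
\end{corollary}

\begin{remark}
The cocycles of \cite{BeS14, BeS16} are the strongly continuous
families $F_t = V_{t)} \otimes \Pi_{[t}$ such that
$V_t := V_{t)} \otimes I_{[t}$ is isometric and
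$F_{s + t} = V_s \, \sigma_s( F_t )$. Here $\Pi$ is the second
quantisation of a projection on $\mul$. Then $V$ satisfies the cocycle
identity, and it is strongly continuous at $0$ because
\[
\| ( V_t - I ) v \otimes \varepsilon( 1_{[ t, \infty )} f ) \| =
\| ( F_t - I ) v \otimes \varepsilon( 0 ) \| \,
\| \varepsilon( 1_{[ t, \infty )} f ) \|.
\]
As $F_t = V_t \, \sigma_t( I_\ini \otimes \Pi )$,
Theorem~\ref{thm:relation} contains \cite[Theorem~7.2]{BeS14} and
\cite[Theorem~3.14]{BeS16}.
\end{remark}

\section{Semigroups without units}

In this section and the next, $H$ is separable.

\begin{remark}\label{rem:unit}
A non-zero vector in $\E_t$ is \emph{decomposable} if it is a simple
tensor in $\E_s \otimes \E_{t - s}$ for every $s \in ( 0, t )$. If some
$\E_t$, with $t > 0$, contains a decomposable vector then $\sigma$ has
a unit \cite[Lemma~6f4]{Tsi04}. This is closely related to Arveson's
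theorem that decomposable product systems are of type~I
\cite[Chapter~6]{Arv03}.
\end{remark}

\begin{lemma}\label{lem:escape}
Suppose $\sigma$ has no unit, $p$ has rank one and $\eps > 0$. There is
a simple stop time $T \le \eps$ such that
$\| \sigma_T( p ) p \| \le \eps$.
\end{lemma}
\begin{proof}
Let $\eta$ be a unit vector in the range of $p$, so that $\sigma_t( p )$
has range $\E_t \eta$. Let $n$ be a power of $2$ and
$\delta := \eps / n$. Starting from $y_0 := I$, choose unit vectors
$x_1$, \ldots, $x_n \in \E_\delta$ recursively so that
\[
\sigma_\delta( p ) y_{j - 1}^* \eta \in \C x_j \eta,
\qquad \text{and put} \qquad y_j := x_1 \cdots x_j \in \E_{j \delta}.
\]
The projections $q_j := y_j y_j^* \in \A_{j \delta}$ decrease, so there
is a simple stop time $T$ with $T\{ j \delta \} = q_{j - 1} - q_j$ for
$1 \le j < n$ and $T\{ \eps \} = q_{n - 1}$. For $1 \le j \le n$,
\[
\sigma_{j \delta}( p ) ( q_{j - 1} - q_j ) \eta =
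y_{j - 1} ( I - x_j x_j^* ) \sigma_\delta( p ) y_{j - 1}^* \eta = 0.
\]
Write $\sigma_\eps( p ) \eta = w \eta$, where $w \in \E_\eps$ does not
depend on $n$. Then $\sigma_T( p ) \eta = q_n w \eta$, so
$\| \sigma_T( p ) p \| = | \langle y_n, w \rangle |$. It therefore
suffices to show that the unit vectors $y_n \in \E_\eps$, one for each
choice of $n$, have no non-zero weak cluster point.

Let $y$ be a weak cluster point. The simple tensors of norm at most one
form a weakly compact set, being a continuous image of a product of
weakly compact balls. Hence $y$ is a simple tensor in
$\E_s \otimes \E_{\eps - s}$ whenever $s / \eps \in ( 0, 1 )$ is a
dyadic rational. Now $y$ is a simple tensor at $s$ if and only if
$y \eta$ is a simple tensor in $\E_s \otimes H$, that is, if and only
if the density operator of
$X \mapsto \langle y \eta, \sigma_s( X ) y \eta \rangle$ has rank at
most one. The $2 \times 2$ minors of this operator are continuous in
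$s$, so $y$ is a simple tensor at every $s \in ( 0, \eps )$. By
Remark~\ref{rem:unit}, $y = 0$.
\end{proof}

\begin{theorem}\label{thm:III}
If $\sigma$ has no unit then it has a bounded stop time which is not
regular.
\end{theorem}
\begin{proof}
Fix $p$ of rank one and a dense sequence $( \xi_l )$ in $H$. Let
$S_0 := 0$ and $\eps_0 := 1$. Given the simple stop time $S_{k - 1}$,
choose $\eps_k \in ( 0, \eps_{k - 1} / 2 ]$ so that distinct eigenvalues
of $S_{k - 1}$ differ by more than $2 \eps_k$ and
\begin{equation}\label{eqn:small}
\| \sigma_{S_{k - 1}}( \sigma_{2 \eps_k}( p ) - p ) \xi_l \| \le 1 / k
\qquad \text{for all } l \le k.
\end{equation}
Let $T_k$ be given by Lemma~\ref{lem:escape} with $\eps = \eps_k$, and
let $S_k := S_{k - 1} \star T_k$, which is again simple. Simple stop
times are regular, so
$\sigma_{S_k} = \sigma_{S_{k - 1}} \circ \sigma_{T_k}$ and
\begin{equation}\label{eqn:orth}
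\| \sigma_{S_k}( p ) \, \sigma_{S_{k - 1}}( p ) \| =
\| \sigma_{S_{k - 1}}( \sigma_{T_k}( p ) p ) \| \le \eps_k.
\end{equation}
For each eigenvalue $r$ of $S_{k - 1}$ we have
$S_{k - 1}\{ r \} = S_k[ r, r + \eps_k ]$, so $S_{k - 1}$ is a function
of $S_k$. Thus the $S_k$ commute, and they increase in norm to an
operator $S$ with $S_{k - 1} \le S \le S_{k - 1} + 2 \eps_k I$. Since
$S[ 0, t ] = \inf_k S_k[ 0, t ] \in \A_t$, this is a bounded stop time.
Furthermore, $S_{k - 1}\{ r \} = S[ r, r + 2 \eps_k ]$, so the pairs
$( S_{k - 1}\{ r \}, r + 2 \eps_k )$ form a $2 \eps_k$-marking of $S$
with support $I$.

Suppose $S$ is regular. By \eqref{eqn:mark}, with $V \equiv I$,
\[
\sigma_{S_{k - 1}}\bigl( \sigma_{2 \eps_k}( p ) \bigr) =
\sum_r \sigma_{r + 2 \eps_k}( p ) \, S_{k - 1}\{ r \} \to
\sigma_S( p )
\]
strongly, so $\sigma_{S_k}( p ) \to \sigma_S( p )$ strongly, by
\eqref{eqn:small}. Now \eqref{eqn:orth} gives
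$\sigma_S( p ) = \sigma_S( p )^2 = 0$. This is impossible, as a normal
unital endomorphism of $B( H )$ is injective.
\end{proof}

\section{Spatial semigroups and random sets}

\begin{definition}
The following is Liebscher's random set \cite{Lie09}, in a convenient
model. Given a unit $u$, let
\[
P_{s, t} := \sigma_s( u_{t - s} u_{t - s}^* ) \in
\A_t \cap \sigma_s\bigl( B( H ) \bigr) \qquad ( 0 \le s \le t ).
\]
Then $P_{r, t} = P_{r, s} P_{s, t}$ for $r \le s \le t$, and all these
projections commute. Strong continuity of $u$ and $u^*$ shows that
$P_{s, t} \uparrow I$ as $t \downarrow s$ and that
$P_{s, t} = \inf\{ P_{s', t'} : s < s' < t' < t \}$.

Let $\mathcal{I}$ be the set of intervals $( r, q )$ with $0 < r < q$
rational, and let $\Omega := \{ 0, 1 \}^{\mathcal{I}}$, a compact
metrisable space. Let $\sP$ be the spectral measure on $\Omega$ such
that $\sP\{ \omega_{( r, q )} = 1 \} = P_{r, q}$. It has the same null
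sets as some probability measure, and we complete it. The
\emph{random set} of $u$ is
\[
Z( \omega ) := ( 0, \infty ) \setminus
\bigcup \{ J \in \mathcal{I} : \omega_J = 1 \}.
\]
Let $\G_t$ be the $\sigma$-algebra generated by the null sets and the
coordinates $\omega_J$ with $J \subseteq ( 0, t )$, so that
$\sP( \G_t ) \subseteq \A_t$.

There is a Borel set $\Omega_0$ of full measure on which
$\omega_{( r, t )} = \omega_{( r, s )} \omega_{( s, t )}$ for all
rational $0 < r < s < t$ and
$\omega_J = \min\{ \omega_{J'} : \overline{J'} \subseteq J \}$ for all
$J$. On $\Omega_0$, compactness of $\overline{J'}$ shows that
$\omega_J = 1$ if and only if $Z( \omega ) \cap J = \emptyset$.
Consequently,
\[
P_{s, t} = \sP\{ Z \cap ( s, t ) = \emptyset \}
\qquad \text{whenever } 0 \le s < t.
\]
Note that $Z$ is well ordered if and only if for every $t \ge 0$ there
exists $q > t$ with $Z \cap ( t, q ) = \emptyset$.
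\end{definition}

\begin{lemma}\label{lem:classical}
Let $\tau : \Omega \to \R_+$ be bounded, with
$\{ \tau < t \} \in \G_t$ for all $t > 0$. Then $\sP \circ \tau^{-1}$
is a stop time, also denoted $\tau$. If it is regular then
\[
\sigma_\tau( P_{0, h} ) \le
\sP\{ Z \cap ( \tau, \tau + h ) = \emptyset \}
\qquad \text{for all } h > 0.
\]
\end{lemma}
\begin{proof}
The first claim holds because $\A_t = \bigcap_{s > t} \A_s$. If $\pi$
has mesh at most $\delta < h$ then
\[
\sigma_{\tau, \pi}( P_{0, h} ) = \sum_j
\sP\{ \tau \in \Delta_j, \ Z \cap ( t_j, t_j + h ) = \emptyset \} \le
\sP\{ Z \cap ( \tau + \delta, \tau + h ) = \emptyset \}.
\]
Take the limit in $\pi$ and let $\delta \to 0$.
\end{proof}

The next lemma says that gaps in a well-ordered random set follow every
bounded stop time, even one which does not commute with $\sP$.

\begin{lemma}\label{lem:gap}
Suppose $Z$ is almost surely well ordered and let $S$ be a bounded stop
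time. For $q > 0$, let
\[
H_q := \{ \xi \in H : S[ 0, q ] \xi = \xi \text{ and }
P_{s, q} S[ 0, s ] \xi = S[ 0, s ] \xi
\text{ for all } s \in [ 0, q ] \}.
\]
Then $\bigcup_{q > 0} H_q$ is total in $H$.
\end{lemma}
\begin{proof}
For $J = ( r, q ) \in \mathcal{I}$, let
$\widehat{P}_J := S[ 0, r ] P_{r, q}$. Since $S[ 0, s ]$ commutes with
$P_{r, q}$ whenever $s \le r$, the $\widehat{P}_J$ are projections which
commute with $S$ and with each other. Let $\sQ$ be the joint spectral
measure of $S$ and $( \widehat{P}_J )_{J \in \mathcal{I}}$ on
$\R_+ \times \Omega$. If $A \subseteq [ 0, t ]$ is a Borel set and
$C \subseteq \Omega$ depends on finitely many coordinates $\omega_J$,
all with $J \subseteq ( t, \infty )$, then
\begin{equation}\label{eqn:joint}
\sQ( A \times C ) = S( A ) \, \sP( C ).
\end{equation}
Let $K \subseteq \Omega_0$ be a compact set on which $Z$ is well
ordered. For a finite set $\J \subseteq \mathcal{I}$, let $K_\J$ be the
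set of pairs $( t, \omega )$ for which there exists $\omega' \in K$
such that
\[
\omega_J = \omega'_J \qquad
\text{for all } J \in \J \text{ with } J \subseteq ( t, \infty ).
\]
Choose a partition which contains a bound for $S$ and the left end
point of each interval in~$\J$. For $t \in \Delta_j$, the section of
$K_\J$ at $t$ is a fixed set $C_j \supseteq K$, which depends only on
the coordinates $J \in \J$ with $J \subseteq ( t_j, \infty )$. By
\eqref{eqn:joint},
\[
\bigl( I - \sQ( K_\J ) \bigr) \sP( K ) =
\sum_j S( \Delta_j ) \, \sP( \Omega \setminus C_j ) \, \sP( K ) = 0.
\]
There are countably many sets $\J$, so
$\sQ\bigl( \bigcap_\J K_\J \bigr) \ge \sP( K )$.

If $( t, \omega ) \in \bigcap_\J K_\J$ then, by compactness, a single
$\omega' \in K$ agrees with $\omega$ at every
$J \subseteq ( t, \infty )$. As $Z( \omega' )$ is well ordered, there is
a rational $q$ such that $( t, \omega )$ lies in
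\[
G_q := \{ ( t, \omega ) : t < q \text{ and } \omega_{( r, q )} = 1
\text{ for all rational } r \in ( t, q ) \}.
\]
Thus $\sQ\bigl( \bigcup_q G_q \bigr) \ge \sP( K )$. By inner
regularity, the projections $\sP( K )$ have supremum $I$, so the ranges
of the projections $\sQ( G_q )$ form a total set.

Finally, let $\xi = \sQ( G_q ) \xi$, so that $S[ 0, q ] \xi = \xi$. If
$s < r < q$, with $r$ rational, then $S[ 0, s ] \xi$ lies in the range
of $\widehat{P}_{( r, q )}$, and so in that of $P_{r, q}$. Letting
$r \downarrow s$ shows that $\xi \in H_q$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\sigma$ be an $E_0$~semigroup on $B( H )$, with $H$ separable. The
following are equivalent.
\begin{itemize}
\item[\textup{(i)}] The semigroup $\sigma$ is strong Markov.
\item[\textup{(ii)}] Every contraction cocycle can be stopped at every
stop time.
\item[\textup{(iii)}] The semigroup $\sigma$ is spatial and the random
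set of every unit is almost surely well ordered.
\item[\textup{(iv)}] There is a unit whose random set is almost surely
well ordered.
\end{itemize}
When these hold, so does \eqref{eqn:intro}, for all stop times and all
contraction cocycles.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:stop} shows that (i) implies (ii), and
Theorem~\ref{thm:relation} gives the last claim. If $U$ is unitary then
$V_t := U^* \sigma_t( U )$ is a unitary cocycle with
$V_{S, \pi} = U^* \sigma_{S, \pi}( U )$. As the unitaries span
$B( H )$, Remark~\ref{rem:normal} shows that (ii) implies (i). That
(iii) implies (iv) is trivial.

Suppose (i) holds. Then $\sigma$ is spatial, by Theorem~\ref{thm:III}.
Fix any unit. The set of pairs $( \omega, ( x_n ) )$ such that
$t > x_1 > x_2 > \cdots$ and every $x_n \in Z( \omega )$ is measurable
for the product of $\G_t$ and the Borel $\sigma$-algebra of
$\R^{\mathbb{N}}$. By the measurable projection theorem, the event that
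$Z \cap ( 0, t )$ is not well ordered lies in $\G_t$. Hence
\[
\tau := \inf\{ t > 0 : Z \cap ( 0, t ) \text{ is not well ordered} \}
\]
satisfies $\{ \tau < t \} \in \G_t$. If $\tau < \infty$ then $Z$ meets
$( \tau, \tau + h )$ for every $h > 0$; otherwise, $Z$ would contain a
strictly decreasing sequence in $( 0, t )$ for some $t < \tau$. By
Lemma~\ref{lem:classical},
\[
\sigma_{\tau \wedge N}( P_{0, h} ) \, \sP\{ \tau < N \} = 0
\qquad \text{for all } h, N > 0.
\]
As $h \downarrow 0$, normality gives
$\sigma_{\tau \wedge N}( P_{0, h} ) \uparrow I$. So
$\sP\{ \tau < N \} = 0$ for all $N$, and (iii) holds.

Now suppose (iv) holds and let $S$ be a bounded stop time. By
Remark~\ref{rem:bounded} and Lemma~\ref{lem:gap}, it suffices to verify
\eqref{eqn:tight} for $\xi \in H_q$. Let $\pi$ contain $q$ and put
$\xi_j := S( \Delta_j ) \xi$, which is zero if $t_j > q$. If
$h_j := q - t_j \ge 0$ then $P_{t_j, q} \xi_j = \xi_j$. Since
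\[
P_{0, h} \, p^\perp P_{0, h} =
u_h ( u_h^* p^\perp u_h ) u_h^* =
\sigma_h( u_h^* p^\perp u_h ) P_{0, h},
\]
applying $\sigma_{t_j}$ with $h = h_j$ shows that
$\| \sigma_{t_j}( p^\perp ) \xi_j \| =
\| \sigma_q( p^\perp u_{h_j} ) \xi_j \|$. For any $p'$, the projection
$\sigma_q( p'^\perp )$ commutes with $S( \Delta_j )$ when $t_j \le q$,
and therefore
\[
\| \sigma_{S, \pi}( p^\perp ) \xi \| =
\Bigl( \sum_{t_j \le q}
\| \sigma_q( p^\perp u_{h_j} ) \xi_j \|^2 \Bigr)^{1 / 2} \le
\sup_{0 \le h \le q} \| p^\perp u_h p' \| \, \| \xi \| +
\| \sigma_q( p'^\perp ) \xi \|.
\]
Choose $p'$ to make the last term small. The set
$\{ u_h p' : 0 \le h \le q \}$ is norm compact and consists of
finite-rank operators, so $p$ may then be chosen to make the supremum
small.
\end{proof}

\begin{remark}\label{rem:liebscher}
Liebscher \cite{Lie09} proved that
$\sP\{ Z \cap ( 0, t ) \text{ is finite} \}$ is the projection onto the
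closed span of the vectors $x \xi$, where $x \in \E_t$ is a product of
units and $\xi \in H$; see also \cite{BLM17}. Thus a spatial semigroup
is of type~I if and only if $Z \cap ( 0, t )$ is almost surely finite
for all~$t$.

It follows that no semigroup of type~II$_0$ is strong Markov. In that
case the unit is unique up to scalars, so $Z \cap ( 0, t )$ is almost
surely empty or infinite. But if $Z$ is well ordered and non-empty then
$Z \cap ( 0, q )$ is a singleton for some rational $q$.
\end{remark}

\begin{example}
Product systems built from sets which accumulate only from the left are
due to Warren \cite{War02} and Tsirelson \cite[Section~5]{Tsi00}. Here
is a variant, using the construction of \cite{Tsi00}, which shows that
strong Markov semigroups of type~II exist.

For an interval $J \subseteq \R$, let $\Xi$ be a Poisson process on $J$
with intensity $e^{-| r |}$. Given $\Xi$, let $\Xi'$ be a Poisson
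process on $J$ with intensity
\[
e^{-| r |} + \sum_{x \in \Xi} ( x - r )^{-1} 1_{( x - 1, x )}( r ).
\]
Almost surely, $\Xi$ is finite and $\Xi \cup \Xi'$ is a compact
well-ordered set whose derived set is $\Xi$. Let $\mu_J$ be its law.
Poisson laws are equivalent if their intensities are positive and have
integrable difference. Applying this to $\Xi$, and then conditionally
to $\Xi'$, shows that translation by $t$ carries $\mu_J$ to a measure
equivalent to $\mu_{J + t}$. Likewise, for adjacent intervals, union
carries $\mu_J \otimes \mu_{J'}$ to a measure equivalent to
$\mu_{J \cup J'}$.

Identify the $L^2$ spaces of equivalent measures by means of square
roots of densities. Then
$H := L^2( \mu_{\R_+} ) \cong L^2( \mu_{[ 0, t )} ) \otimes H$,
associatively, so $\sigma_t( X ) := I \otimes X$ is a semigroup of
endomorphisms. Tensoring with the normalised indicator function of the
atom $\{ \emptyset \}$ gives isometries $u_t \in \E_t$. These are
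restrictions of the unitary group of translations on $L^2( \mu_\R )$,
which is measurable and so strongly continuous. Hence
\[
\sigma_t( X ) \xi - X \xi =
\sigma_t( X ) ( \xi - u_t \xi ) + ( u_t - I ) X \xi \to 0
\qquad \text{as } t \to 0.
\]
The predual semigroup is thus weakly continuous at $0$, so strongly
continuous, and $\sigma$ is an $E_0$~semigroup with unit $u$.

The projection $P_{s, t}$ is multiplication by the indicator function
of the sets which miss $( s, t )$. So $Z$ is almost surely well
ordered, but has an accumulation point with positive probability. Hence
$\sigma$ is strong Markov and of type~II. Using
$( r - x )^{-1} 1_{( x, x + 1 )}( r )$ in the intensity instead gives a
semigroup of type~II which is not strong Markov.
\end{example}

\begin{theorem}\label{thm:typeI}
An $E_0$~semigroup $\sigma$ on a separable Hilbert space is of type~I
if and only if it is strong Markov and
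$\sigma_{S_n}( X ) \to \sigma_S( X )$ strongly, for all $X$, whenever
$S_n \to S$ strongly and these stop times have a common bound. In this
case $V_{S_n} \to V_S$ strongly for every contraction cocycle $V$.
\end{theorem}
\begin{proof}
Suppose $\sigma$ is of type~I, let $V$ be contractive and let $F$ be as
in Notation~\ref{not:F}; we argue as \cite[Lemma~3.10]{BeS16} does for
isometric cocycles of the CCR flow. Let $N$ be the common bound. By
\eqref{eqn:mark} and Proposition~\ref{prp:typeI},
$\| ( F_R - F_{R, \rho} ) \xi \|$ is small, uniformly over stop times
$R \le N$, if $\rho$ has small mesh and $\max \rho > N$. Choose such a
partition which contains no eigenvalue of $S$. Then
$S_n[ 0, t ] \to S[ 0, t ]$ strongly for each $t \in \rho$, so
$F_{S_n, \rho} \to F_{S, \rho}$ strongly. Hence $F_{S_n} \to F_S$.

Now suppose $\sigma$ is strong Markov but not of type~I, and fix a
unit. Let $\tau_n$ be the $n$th smallest point of the well-ordered set
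$Z$, or $\infty$ if there is none, and let $\tau := \sup_n \tau_n$. By
Remark~\ref{rem:liebscher}, $B := \sP\{ \tau < N \} \neq 0$ for some
$N$. The stop times $\tau_n \wedge N$ converge strongly to
$\tau \wedge N$. If $\tau < N$ and $h > 0$ then
$\tau_{n + 1} \in ( \tau_n, \tau_n + h )$ for all large $n$, so
$\sigma_{\tau_n \wedge N}( P_{0, h} ) B \to 0$ strongly, by
Lemma~\ref{lem:classical}. However,
$\sigma_{\tau \wedge N}( P_{0, h} ) B \neq 0$ for small $h$, by
normality. Thus continuity fails.
\end{proof}

\section{Cocycles which are not contractive}

\begin{theorem}\label{thm:cocycles}
Let $\sigma$ be a CCR flow, or any strong Markov semigroup on a
separable Hilbert space. A cocycle $V$ can be stopped at every bounded
stop time if and only if
\begin{equation}\label{eqn:ubp}
\sup\{ \| V_T \| : T \text{ is a simple stop time and } T \le N \}
< \infty \qquad \text{for all } N > 0.
\end{equation}
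In this case, $V_{S \star T} = V_S \, \sigma_S( V_T )$ for all bounded
stop times $S$ and $T$.
\end{theorem}
\begin{proof}
If $S \le N$ and $N \in \pi$ then $V_{S, \pi} = V_T$ for the simple stop
time $T \le N$ with $T\{ t_j \} = S( \Delta_j )$. So \eqref{eqn:ubp}
implies that $\| V \|_S < \infty$, and Theorems~\ref{thm:stop}
and~\ref{thm:relation} apply.

Suppose \eqref{eqn:ubp} fails for some $N$. Then not all stop times are
deterministic, so $\dim \E_t > 1$ for all $t > 0$. Let $u$ be a unit,
let $K := \sup_{t \le 1} \| V_t \|$ and choose $c_n \in ( 0, 1 )$ with
$\sum_{k > n} \sqrt{c_k} \le c_n / ( 4 K )$ for all $n$. Choose simple
stop times $T_n \le N$ and unit vectors $\xi_n$ such that
$\zeta_n := V_{T_n} \xi_n$ has norm at least $n / c_n$. Then choose
$1 \ge s_1 > s_2 > \cdots \to 0$ with
$\| V_{s_n} u_{s_n} \zeta_n \| \ge \| \zeta_n \| / 2$.

Fix $n$, let $h := s_n - s_{n + 1}$ and let $w \in \E_h$ be a unit
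vector orthogonal to $u_h$. Put
\[
x_\pm := \sqrt{c_n} \, u_h \pm \sqrt{1 - c_n} \, w
\qquad \text{and} \qquad
b_\pm := \sigma_{s_{n + 1}}( x_\pm x_\pm^* ) \in \A_{s_n}.
\]
Then $b_\pm u_{s_n} = \sqrt{c_n} \, u_{s_{n + 1}} x_\pm$, so
$\| b_\pm u_{s_n} \| = \sqrt{c_n}$ and
$( b_+ + b_- ) u_{s_n} = 2 c_n u_{s_n}$. Hence one of the projections
$b_\pm$, call it $b_n$, satisfies
$\| V_{s_n} b_n u_{s_n} \zeta_n \| \ge c_n \| \zeta_n \| / 2$.

The $b_n$ commute, and the projections
$Q_n := b_n \prod_{k > n} ( I - b_k ) \in \A_{s_n}$ are mutually
orthogonal. Since
$\| ( b_n - Q_n ) u_{s_n} \| \le \sum_{k > n} \sqrt{c_k}$, it follows
that
\[
\| V_{s_n} Q_n u_{s_n} \zeta_n \| \ge c_n \| \zeta_n \| / 4 \ge n / 4.
\]
Define a bounded stop time by
\[
S := \sum_n Q_n \bigl( s_n I + \sigma_{s_n}( T_n ) \bigr) +
( N + 1 ) \Bigl( I - \sum_n Q_n \Bigr).
\]
For each $n$, eventually
$V_{S, \pi} Q_n = V_{s_n} Q_n \sigma_{s_n}( V_{T_n} )$, and this
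operator maps the unit vector $u_{s_n} \xi_n$ to
$V_{s_n} Q_n u_{s_n} \zeta_n$. So $V_{S, \pi}$ has no bounded strong
limit.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $\sigma$ be the CCR flow, with $\mul \neq \{ 0 \}$, and let
$\varphi : ( 0, \infty ) \to ( 0, \infty )$ be non-decreasing.
\begin{itemize}
\item[\textup{(i)}] If $\liminf_{t \to 0} \varphi( t ) / t < \infty$
then every cocycle with $\| V_t \| \le 1 + \varphi( t )$ for all
$t > 0$ can be stopped at every bounded stop time.
\item[\textup{(ii)}] Otherwise, for $\ini = \ell^2$, there is a strongly
continuous cocycle with
$V_t \in B( \ini \otimes \fock_{t)} ) \otimes I_{[t}$ and
$\| V_t \| \le 1 + \varphi( t )$ for all $t > 0$, and a stop time
$S \le 1$ at which it cannot be stopped.
\end{itemize}
In particular, for no $\eps > 0$ is the bound
$\sup_t \| V_t \| \le 1 + \eps$ sufficient.
\end{theorem}
\begin{proof}
(i) There exist $\beta > 0$ and $h_n \downarrow 0$ with
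$\| V_{h_n} \| \le e^{\beta h_n}$. Submultiplicativity and strong right
continuity give $\| V_t \| \le e^{\beta t}$ for all $t$.
Lemma~\ref{lem:contraction}, applied to $( e^{-\beta t} V_t )$, bounds
the supremum in \eqref{eqn:ubp} by $e^{\beta N}$.

(ii) Fix a unit vector in $\mul$, so that scalar functions may be
regarded as one-particle vectors, and let $\mathbf{1}$ denote the
vacuum vector. For $c$, $\lambda > 0$, let
$g_t( r ) := e^{-\lambda ( t - r )} 1_{[ 0, t )}( r )$ and
\[
P_t := | \mathbf{1} \rangle \langle \mathbf{1} | \otimes I_{[t}, \qquad
L_t := | \mathbf{1} \rangle \langle g_t | \otimes I_{[t}, \qquad
W_t := \begin{pmatrix} P_t & c L_t \\
0 & e^{-\lambda t} P_t \end{pmatrix},
\]
where the rank-one operators act on $\fock_{t)}$. Since
$g_{s + t} = e^{-\lambda t} g_s + g_t( \cdot - s )$, we have
$L_{s + t} = P_s \sigma_s( L_t ) + e^{-\lambda t} L_s \sigma_s( P_t )$.
So $W$ is a strongly continuous cocycle on $\C^2 \otimes \fock$. As
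$L_t P_t = 0$, the matrix $W_t W_t^*$ is diagonal and
\[
\| W_t \|^2 = 1 + c^2 \| g_t \|^2 \le
1 + c^2 \min\{ t, 1 / ( 2 \lambda ) \}.
\]
Let $S \le 1$ be the stop time with $S[ 0, t ] = I - P_t$ for $t < 1$,
and let $\chi$ be the one-particle vector $1_{[ 0, 1 )}$. If
$1 \in \pi$ then $S( \Delta_j ) \chi = 1_{\Delta_j}$ for $t_j \le 1$,
so
\[
W_{S, \pi} \begin{pmatrix} 0 \\ \chi \end{pmatrix} =
c \sum_{t_j \le 1} \int_{\Delta_j} e^{-\lambda ( t_j - r )} \,
\mathrm{d} r \begin{pmatrix} \mathbf{1} \\ 0 \end{pmatrix} \to
c \begin{pmatrix} \mathbf{1} \\ 0 \end{pmatrix}.
\]
For each $n \ge 1$, take $c = n$ and choose $\lambda$ so large that
$n^2 t \le \varphi( t )$ whenever $0 < t \le 1 / ( 2 \lambda )$. The
resulting cocycle $W^{( n )}$ satisfies
$\| W^{( n )}_t \|^2 \le 1 + \varphi( t )$ for all $t > 0$. Hence
$V := \bigoplus_n W^{( n )}$ is an adapted, strongly continuous cocycle
with the required bound. If $z := \bigoplus_n n^{-1} ( 0, \chi )$ then
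every component of $V_{S, \pi} z$ converges to a unit vector, so
$\| V_{S, \pi} z \| \to \infty$.
\end{proof}

\end{document}
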